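\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{obs}[theo]{Observation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ee}{\textsc{EE}}
\newcommand{\bis}{\textsc{BIS}}
\newcommand{\alg}{\textsc{ALG}}
\newcommand{\tOh}{\widetilde{\mathcal{O}}}
\newcommand{\tOm}{\widetilde{\Omega}}

\begin{document}

\title{\bf A Simple Lower Bound for Triangle Counting\\ using Emptiness Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Beame et al.\ [ITCS'18 \& TALG'20] asked whether polylogarithmically many \textsc{Bipartite Independent Set} (\bis) queries can estimate the number of cliques in a graph. Bishnu, Ghosh and Mishra [RANDOM'23] showed that they cannot. Even with the stronger \textsc{Edge Emptiness} (\ee) oracle, it takes $\tOm(\min\{\sqrt t,\, m^{3/2}/t\})$ queries to tell at most $t$ triangles from at least $2t$ in a graph with $\Theta(m)$ edges.

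We prove this theorem by a short counting argument whose only tool is the convexity of $2^x$. The argument gives the larger bound $\Omega(\min\{m/\sqrt t,\, m^{3/2}/t\})$, which matches their \bis\ algorithm up to polylogarithmic factors for every $t$.
\end{abstract}

\section{Introduction}\label{sec:intro}

An emptiness query names a set of vertex pairs and learns only whether one of them is an edge of the unknown graph $G$. We recall the two versions that concern us, due to Beame et al.~\cite{BHRRS} and to Assadi, Chakrabarty and Khanna~\cite{ACK} respectively.

\begin{defi}[\textsc{Bipartite Independent Set}]
The input of a \bis\ query is a pair of disjoint vertex sets. The answer is $1$ if some edge of $G$ joins them, and $0$ otherwise.
\end{defi}

\begin{defi}[\textsc{Edge Emptiness}]
The input of an \ee\ query is any set $P$ of vertex pairs. The answer is $1$ if $P\cap E(G)\neq\emptyset$, and $0$ otherwise.
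\end{defi}

Every \bis\ query is an \ee\ query, so lower bounds for \ee\ apply to \bis.

\subsection{The question of Beame et al.\ and earlier work}

Beame et al.\ estimated the number of edges with polylogarithmically many \bis\ queries, and asked for the same with cliques. Rashtchian, Woodruff and Zhu~\cite{RWZ} showed that detecting a single triangle takes $\Omega(n^2/\log n)$ queries. Bishnu, Ghosh and Mishra~\cite{BGM} then obtained the first two rows of Table~\ref{table:results}. Their lower bound~\cite[Theorem~3.1]{BGM} is the theorem we reprove. Their two bounds meet when $T=\Omega(m)$, and they conjectured that the upper bound is also tight for smaller $T$.

\begin{table}[thb]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{||c|c|c|c||}
\hline\hline
Work & Oracle & Type & Number of queries\\
\hline\hline
\cite{BGM} & \bis & upper bound & $\tOh(\min\{m/\sqrt T,\ m^{3/2}/T\})$\\
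\hline
\cite{BGM} & \ee & lower bound & $\tOm(\min\{\sqrt T,\ m^{3/2}/T\})$\\
\hline
This work & \ee & lower bound & $\Omega(\min\{m/\sqrt T,\ m^{3/2}/T\})$\\
\hline\hline
\end{tabular}
\caption{Estimating the number $T$ of triangles in a graph with $m$ edges.}
\label{table:results}
\end{table}

\paragraph{Two routes to a lower bound.}
The proof in~\cite{BGM} hides a few vertices in a random graph. It uses concentration bounds for dependent variables, an augmented oracle that treats small and large queries differently, and a separate reduction for small $T$.

The other route is communication complexity, which is used in~\cite{RWZ} and was developed for local queries by Eden and Rosenbaum~\cite{ER}. Reductions from set disjointness gave the multi-pass streaming lower bounds for triangle counting of Cormode and Jowhari~\cite{CJ} and of Bera and Chakrabarti~\cite{BC}. The latter bound is $\Omega(\min\{m/\sqrt T,\,m^{3/2}/T\})$. Two players who share the edges of a graph can answer an \ee\ query with two bits, so such reductions also yield the last row of Table~\ref{table:results}, although we have not seen this recorded. That route leaves the real work to the linear lower bound on the randomized communication complexity of disjointness~\cite{KS,Raz,BJKS}.

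\subsection{Our main result and its consequences}

\begin{theo}[{\bf Main lower bound (informal statement)}]\label{theo:informal}
On graphs with $\Theta(m)$ edges, a randomized algorithm needs $\Omega(\min\{m/\sqrt t,\,m^{3/2}/t\})$ \ee\ queries to distinguish triangle-free graphs from graphs with at least $2t$ triangles.
\end{theo}

This contains the lower bound of~\cite{BGM}, because $m/\sqrt t\ge\sqrt t$ when $t\le m$, and $m/\sqrt t\ge m^{3/2}/t$ when $t\ge m$. It also confirms their conjecture (Corollary~\ref{coro:expected}). We do not reprove their upper bound, and quote it only for comparison.

The proof is self-contained. Its graphs are block constructions of the kind used in~\cite{CJ,BC}, and we claim no novelty for them. Our contribution is Lemma~\ref{lem:count}, which takes the place of both the analysis in~\cite{BGM} and the disjointness theorem. It combines two familiar ideas: the behaviour of OR tests under unions, from group testing~\cite{DH}, and a Kraft-type count of the leaves of a decision tree.

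\subsection{Notations}

Graphs are simple and undirected, and the algorithm knows the vertex set. We identify a graph with its edge set when writing $\subseteq$ and $\cup$. To \emph{join} two disjoint vertex sets is to add all edges between them. We write $[a]=\{1,\dots,a\}$. The symbols $\tOh$ and $\tOm$ suppress factors polynomial in $\log n$ and $1/\varepsilon$, where $n$ is the number of vertices and $\varepsilon$ is the relative error.

\subsection{Paper organization}

Section~\ref{sec:overview} explains the idea, and Section~\ref{sec:lb} gives the complete proof.

\section{Technical overview}\label{sec:overview}

We encode $N$ bits $z$ in a triangle-free graph $G_z$. Each bit chooses one of two bicliques. Including both bicliques of bit $i$ gives a graph $G_z^i$ with at least $2t$ triangles.

Suppose a deterministic algorithm gets different answers on $G_z$ and $G_z^i$. Then, on $G_z$, some query that meets the absent biclique of bit $i$ was answered $0$. That answer rules out the other value of $z_i$. So the algorithm can notice the extra biclique only at a bit whose value it has learned. With $q$ binary answers it learns at most $q$ bits of a random $z$ on average. Hence it notices a random $i$ with probability at most $q/N$.

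\section{Lower bound for estimating triangles using \ee\ queries}\label{sec:lb}

\begin{theo}[{\bf Main lower bound result}]\label{theo:main}
Let $m,n,t\in\N$ satisfy $1\le t\le m^{3/2}/2$ and $n\ge4\sqrt m$. Consider graphs with $n$ vertices and between $m/4$ and $12m$ edges. Suppose a randomized algorithm makes at most $q$ adaptive \ee\ queries, rejects each such graph that is triangle-free with probability at least $2/3$, and accepts each such graph that has at least $2t$ triangles with probability at least $2/3$. Then
\[
q\ \ge\ \frac1{48}\min\left\{\frac m{\sqrt t},\ \frac{m^{3/2}}t\right\}.
\]
\end{theo}

An algorithm that decides between at most $t$ and at least $2t$ triangles is a special case. The theorem follows from two lemmas.

\begin{lem}[{\bf The hard graphs}]\label{lem:graphs}
For $m,n,t$ as above, there are an integer $N\ge\frac1{16}\min\{m/\sqrt t,\,m^{3/2}/t\}$ and graphs $G_z$ and $G_z^i$, for $z\in\{0,1\}^N$ and $i\in[N]$, on a common set of $n$ vertices, such that:
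\begin{enumerate}
\item[(i)] each of these graphs has between $m/4$ and $12m$ edges;
\item[(ii)] $G_z$ is triangle-free, and $G_z^i$ has between $2t$ and $8t$ triangles;
\item[(iii)] $G_z\subseteq G_z^i\subseteq G_z\cup G_y$ for every $y\in\{0,1\}^N$ with $y_i\ne z_i$.
\end{enumerate}
\end{lem}

\begin{lem}[{\bf Few indices are noticed}]\label{lem:count}
Let the graphs $G_z$ and $G_z^i$ satisfy (iii), and let \alg\ be a randomized algorithm that makes at most $q$ \ee\ queries. For independent uniform $z\in\{0,1\}^N$ and $i\in[N]$,
\[
\pr(\alg\text{ accepts }G_z^i)-\pr(\alg\text{ accepts }G_z)\ \le\ \frac qN .
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By (i) and (ii), the difference in Lemma~\ref{lem:count} is at least $2/3-1/3$. Hence $q\ge N/3$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:graphs}}

Put $k=\lceil\sqrt m\rceil$, so that $2t\le k^3$. We have $3k\le n$.\footnote{For $m\ge9$, use $3k\le3\sqrt m+3\le4\sqrt m$. For $2\le m\le4$ we have $n\ge6=3k$, and for $5\le m\le8$ we have $n\ge9=3k$. No $t$ is admissible when $m=1$.} Choose block sizes
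\[
(r,s)=\begin{cases}
\big(1,\ \lceil\sqrt{2t}\,\rceil\big)&\text{if }2t\le k^2,\\[2pt]
\big(\lceil 2t/k^2\rceil,\ k\big)&\text{otherwise.}
\end{cases}
\]
In both cases $1\le r,s\le k$. Since $x\le\lceil x\rceil\le2x$ for $x\ge1$, we also have
\[
2t\le rs^2\le8t\qquad\text{and}\qquad rs\le4\max\{\sqrt t,\ t/k\}.
\]
Let $a=\lfloor k/s\rfloor$, $c=\lfloor k/r\rfloor$ and $N=ac$. Both $as$ and $cr$ lie in $[k/2,k]$, so
\[
N\ \ge\ \frac{k^2}{4rs}\ \ge\ \frac1{16}\min\left\{\frac m{\sqrt t},\ \frac{m^{3/2}}t\right\}.
\]

Take disjoint vertex sets $A_1,\dots,A_a,B_1,\dots,B_a$ of size $s$ and $C_1,\dots,C_c$ of size $r$. These use at most $3k$ vertices, and the remaining vertices stay isolated. Identify $[N]$ with $[a]\times[c]$.
\begin{description}
\item[$G_z$:] Join $A_u$ to $B_u$ for every $u\in[a]$. For every $(u,v)\in[a]\times[c]$, join $C_v$ to $A_u$ if $z_{(u,v)}=0$, and to $B_u$ if $z_{(u,v)}=1$.
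\item[$G_z^i$:] For $i=(u,v)$, start from $G_z$ and join $C_v$ to the other one of $A_u$ and $B_u$ as well.
\end{description}

Each graph is tripartite, and its parts $\bigcup A_u$, $\bigcup B_u$ and $\bigcup C_v$ have at most $k$ vertices each. So it has at most $3k^2\le12m$ edges. It also has at least $Nrs\ge k^2/4\ge m/4$ edges, which proves (i).

A triangle has one vertex in each part. It therefore lies in $A_u\cup B_u\cup C_v$ for some $(u,v)$ such that $C_v$ is joined to both $A_u$ and $B_u$. There is no such pair in $G_z$. In $G_z^i$ the only such pair is $i$, and it gives exactly $rs^2$ triangles. This proves (ii).

Finally, the biclique added to $G_z$ to form $G_z^i$ is present in $G_y$ whenever $y_i\neq z_i$. This proves (iii). \qed

\subsection{Proof of Lemma~\ref{lem:count}}

It is enough to prove the inequality for each fixed outcome of the coins and then average. So let \alg\ be deterministic, and pad it to make exactly $q$ queries. Let $\sigma(G)\in\{0,1\}^q$ be the sequence of answers it receives on $G$. This sequence determines its output.

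\begin{obs}[{\bf Unions preserve answers}]\label{obs:union}
If $\sigma(G)=\sigma(G')$ and $G\subseteq H\subseteq G\cup G'$, then $\sigma(H)=\sigma(G)$.
\end{obs}

\begin{proof}
Suppose the three runs have agreed so far. They then make the same next query $P$. If $P$ meets $G$, it meets $H$. If $P$ misses $G$, it also misses $G'$, which gets the same answer, and so it misses $H$. The claim follows by induction.
\end{proof}

For $z\in\{0,1\}^N$, define
\[
K(z)=\{i\in[N]:\sigma(G_z^i)\ne\sigma(G_z)\},\qquad
S(z)=\{y\in\{0,1\}^N:\sigma(G_y)=\sigma(G_z)\}.
\]
If $y\in S(z)$ and $y_i\ne z_i$, then (iii) and Observation~\ref{obs:union} give $i\notin K(z)$. Thus every $y\in S(z)$ agrees with $z$ on $K(z)$, and so $|S(z)|\le2^{N-|K(z)|}$. By the convexity of $2^x$,
\[
2^{\E|K(z)|}\ \le\ \E\big[2^{|K(z)|}\big]\ =\ \sum_z\frac1{2^{N-|K(z)|}}\ \le\ \sum_z\frac1{|S(z)|}\ \le\ 2^q .
\]
The last step holds because the sets $S(z)$ partition $\{0,1\}^N$ into at most $2^q$ classes, and each class contributes $1$ to the sum. Hence $\E|K(z)|\le q$.

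The outputs on $G_z$ and $G_z^i$ can differ only if $i\in K(z)$. This event has probability $\E|K(z)|/N\le q/N$. \qed

\subsection{Expected query complexity}

The proof of Theorem~\ref{theo:main} is complete. The upper bound in Table~\ref{table:results} counts the expected number of queries in terms of the true number $T$ of triangles, so we also record the lower bound in that form.

\begin{coro}[{\bf The upper bound of~\cite{BGM} is tight}]\label{coro:expected}
Let $m,n,t$ be as in Theorem~\ref{theo:main}, and let $\varepsilon\in(0,1)$. Suppose an \ee\ algorithm estimates the number of triangles of every $n$-vertex graph within a factor $1\pm\varepsilon$, with probability at least $2/3$. Then, on some graph with $\Theta(m)$ edges and $T=\Theta(t)$ triangles, it makes $\Omega(\min\{m/\sqrt T,\,m^{3/2}/T\})$ queries in expectation.
\end{coro}

\begin{proof}
Let $Q$ be its largest expected number of queries on a graph $G_z^i$. We may assume $Q$ is finite. Run the algorithm, and reject if it attempts more than $6Q$ queries. Otherwise accept exactly when its estimate is positive. Each $G_z$ is accepted with probability at most $1/3$. By Markov's inequality, each $G_z^i$ is accepted with probability at least $2/3-1/6$. Lemma~\ref{lem:count} gives $1/6\le6Q/N$, so $Q\ge N/36$.
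\end{proof}

\section{Conclusion}

An emptiness algorithm can detect the planted triangles only at a bit it has already learned, and it learns at most one bit per query on average. This gives the lower bound of Bishnu, Ghosh and Mishra, and shows that their algorithm is optimal up to factors polynomial in $\log n$ and $1/\varepsilon$. Our argument does not determine those factors.

\end{document}
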